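\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\QQ{\mathbb{Q}}\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}\def\KK{\mathbb{K}}\def\MM{\mathbb{M}}\def\VV{\mathbb{V}}
\def\HH{\mathbb{H}}\def\BS{\mathbb{S}}\def\BN{\mathbb{N}}
\def\M{\mathcal{M}}\def\E{\mathcal{E}}\def\V{\mathcal{V}}\def\F{\mathcal{F}}
\def\X{\mathcal{X}}\def\Y{\mathcal{Y}}\def\D{\mathcal{D}}\def\ch{\mathcal{H}}
\def\co{\mathcal{O}}\def\sP{\mathsf{P}}
\def\ay{\mathbf{i}}\def\ve{\varepsilon}\def\e{\epsilon}\def\vf{\varphi}
\def\IH{\mathrm{IH}}\def\rk{\mathrm{rk}}\def\dep{\mathrm{dp}}
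\def\Hom{\mathrm{Hom}}\def\dlog{\mathrm{dlog}}\def\re{\operatorname{Re}}

\begin{document}

\title{Unipotent extensions and geometric origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bloch and Vlasenko attach to a Picard-Fuchs operator a tower $\E_1,\E_2,\ldots$ of locally defined variations of mixed Hodge structure. Kerr proved that $\E_1$ comes from geometry when the operator arises from a tempered Laurent polynomial. We give a necessary and sufficient condition for each $\E_m$ to come from geometry, together with an explicit realization. The whole tower is geometric exactly when the operator is hypergeometric up to a power map. For several classes of operators we locate the last geometric step; for both of Ap\'ery's operators it is $\E_3$.
\end{abstract}
\maketitle

\section{Introduction}

Golyshev and Zagier \cite{GZ} continued the Frobenius method past the order of a Picard-Fuchs operator, obtained an infinite sequence of constants $\kappa_j$, and asked for their motivic meaning. Bloch and Vlasenko \cite{BV} proved that these constants are periods. They also built a tower of variations of mixed Hodge structure (VMHS), the \emph{unipotent extensions} $\E_m$, whose limits record more and more of the $\kappa_j$. The construction is analytic, and takes place near a path joining two singular points. Bloch and Vlasenko speculated that, for Ap\'ery's family of $K3$ surfaces, $\E_1$ nevertheless comes from algebraic geometry. Kerr \cite[Thm.~9.7]{Ke} proved this for every family defined by a good, reflexive, tempered Laurent polynomial. As far as we know, the question has remained open for $m\geq2$.

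Here we treat all $m$, with no Laurent polynomial and no temperedness assumption. Theorem \ref{Treal} shows that $\E_m$ is geometric if and only if $m$ is at most an explicit invariant, the \emph{depth}. Theorem \ref{Trigid} classifies the operators of infinite depth. Theorems \ref{Tlow}, \ref{Tup} and \ref{Ttwo} bound the depth in terms of the monodromy at infinity, and often determine it. We now describe these results in turn.

The setting is that of \cite[\S4]{Ke}. Let $\X$ be a smooth projective $(n+1)$-fold, and let $f\colon\X\to\PP^1$ be smooth over $U=\PP^1\setminus\Sigma$, where $\Sigma=\Sigma^\times\sqcup\{0,\infty\}$ is finite. Let $\M\subseteq R^nf_*\QQ|_U$ be a sub-VHS of rank $r=n+1$ with all Hodge numbers $h^{i,n-i}=1$. Write $\MM$ for its local system and $Q$ for its polarization, and fix a base point $p>0$ near $0$. We assume that $T_0=e^{N_0}$ has a single Jordan block, with rational invariant vector $\ve_0\in\MM_p^\vee$. We also assume that, along some path to some $c\in\Sigma^\times$,
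$$\rk(T_c-I)=1\qquad\text{and}\qquad\delta:=(T_c-I)\ve_0\neq0.$$
Unlike \cite{Ke}, we do not need $c$ to be the singular point closest to $0$.

Let $\mu$ generate the canonically extended Hodge line $\F^n_e$ over $\PP^1\setminus\{\infty\}$, normalized so that $A(t):=\langle\ve_0,\mu\rangle=\sum a_\ell t^\ell$ has $a_0=1$. Its Picard-Fuchs operator is
$$L=\sum_{j=0}^dt^jP_j(D)=\sum_{i=0}^rq_{r-i}(t)D^i,\qquad D=t\tfrac{d}{dt},$$
with the $q_i$ coprime and $q_0(0)=1$. The adjoint of $L$ is written $L^\dagger$.

\subsection*{Depth}
The variation $\E_m$ is an extension of $\M$ by $m$ Tate objects, with underlying module $\D/\D D^mL^\dagger$. Its rational structure is stable under $T_0$ and $T_c$. The depth $\dep(\M)$ is the largest $m$, possibly $0$ or $\infty$, for which it is stable under all of $\pi_1(U)$. It can be read off from ratios of Mellin transforms of periods (Proposition \ref{Pdepth}).

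\subsection*{Realization}
If $m\leq\dep(\M)$, then $\E_m^\vee(-n)$ is a sub-VMHS of the cohomology of an explicit family of pairs of dimension $n+m$. If $m>\dep(\M)$, then $\E_m$ is not the germ of any $\QQ$-VMHS on a finite cover of a Zariski open subset of $U$, geometric or otherwise.

\subsection*{Rigidity}
The depth is infinite if and only if $\M$ is a hypergeometric variation pulled back by $t\mapsto t^w$. When $c$ is the unique singular point closest to $0$, as in \cite{Ke}, this means that $\M$ is hypergeometric.

\subsection*{Bounds}
Let $k_1\leq\cdots\leq k_b$ be the sizes of the Jordan blocks of $T_\infty$ with eigenvalue $1$. Put $k=k_b$, or $k=0$ if $b=0$. If $\IH^1(\PP^1,\MM)=0$, then $\dep(\M)\geq k_1$. If $L=L^\dagger$ has degree $d\geq2$, and the roots of $q_0$ are simple and lie on one side of a line through $0$, then $\dep(\M)\leq k\leq n+1$.

\subsection*{Key examples}
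For Ap\'ery's $\zeta(3)$ operator, $\E_2$ and $\E_3$ are geometric and $\E_4$ is not. His $\zeta(2)$ operator also has depth $3$. This equals $n+2$, so the half-plane condition cannot be dropped. There are families of depth $1$ to which Kerr's theorem applies, and families of depth $0$.

\subsection*{What is not proved}
``Geometric'' is meant in the sense in which $\M$ is assumed to be so: we produce subvariations of cohomology. We do not construct algebraic cycles, as Kerr does for $m=1$. Also, outside the classes of \S\S\ref{Sup}--\ref{Stwo}, we prove that the depth of a non-hypergeometric operator is finite but obtain no uniform bound (Remark \ref{Ropen}).

\medskip
Throughout, $\ay=\sqrt{-1}$ and $\KK$ is $\QQ$ or $\RR$. We put $\Lambda_\KK:=\KK[[2\pi\ay s]]$ and $R_m:=\CC[s]/(s^m)$. References to \cite{Ke} follow the arXiv numbering.

\section{Thimbles and depth}\label{Sdepth}

We use three facts from \cite[\S\S4--5]{Ke}. First, $\delta$ generates $\MM_p^\vee$ under $N_0$. Every nonzero subrepresentation of $\MM^\vee_{\CC,p}$ contains $\ve_0$, hence $\delta$; so $\MM_\CC$ is irreducible and nontrivial. Second, $P_0(D)=D^r$. Third, the canonical extension has residue eigenvalues in $(-1,0]$, and $\mu$ vanishes at $\infty$. Thus for some $\alpha>0$ every period $\e=\langle\ve,\mu\rangle$ satisfies, on sectors,
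\begin{equation}\label{growth}
\e=O(|t-\sigma|^{\alpha-1})\ \text{ at }\sigma\in\Sigma^\times,\qquad \e=O(|t|^{-\alpha})\ \text{ at }\infty.
\end{equation}

It is convenient to work with the dual of $\E_m$. Define a connection on $U$ by
$$\V_m:=\M\oplus\co e_1\oplus\cdots\oplus\co e_m,\qquad De_j=e_{j-1},\qquad e_0:=\mu.$$
Extend the Hodge and weight filtrations of $\M$ by giving $e_j$ Hodge level $n+j$ and weight $2n+2j$ for $j\geq1$. Generically, $\V_m$ is $\D/\D LD^m$ with its order filtration and cyclic vector $e_m$. Write $\VV_m$ for its complex local system, and put $\BS_m:=\VV_m^\vee$.

A local section of $\BS_m$ consists of a section $\ve$ of $\MM^\vee$ and functions $g_1,\ldots,g_m$ with $Dg_j=g_{j-1}$, where $g_0=\langle\ve,\mu\rangle$. Setting $g=\sum_{j\geq1}(-s)^{j-1}g_j$, we get
$$\BS_m=\{g\in\co^{\mathrm{an}}\otimes R_m\mid(D+s)g=\langle\ve,\mu\rangle\text{ for some }\ve\in\MM_\CC^\vee\}$$
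and an exact sequence
\begin{equation}\label{ext}
0\to t^{-s}R_m\to\BS_m\to\MM_\CC^\vee\to0.
\end{equation}

\begin{defn}
A \emph{thimble} $\xi$ consists of a path from $p$ to some $\sigma\in\Sigma^\times$, with local monodromy $T_\sigma$, and a class $\delta_\xi\in(T_\sigma-I)\MM^\vee_{\QQ,p}$. Its Mellin transform is
$$I_\xi(s):=\int_0^\sigma\langle\delta_\xi,\mu\rangle\,t^s\frac{dt}{t},$$
taken along $(0,p]$ followed by the path. For the given path to $c$ and the class $\delta$, we write $I_c$.
\end{defn}

By \eqref{growth} the integral converges for $\re s>0$. Expanding the period at $0$ continues it meromorphically to $\CC$, with poles of order $\leq r$ at the integers $\leq0$. Up to an elementary factor, it is a Gamma function in the sense of \cite{BV}.

\begin{lem}\label{Lcoord}
For $g\in\BS_{m,p}$ with $(D+s)g=\e=\langle\ve,\mu\rangle$, put $\beta(g):=\int_0^t\e(x)x^s\frac{dx}{x}-t^sg$. Then $\beta$ is an isomorphism
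$$\BS_{m,p}\cong s^{-r}\CC[[s]]/s^m\CC[[s]],$$
under which $T_0$ is multiplication by $e^{-2\pi\ay s}$. If $\ve$ is rational and $T_\sigma$ is the monodromy along a path to $\sigma\in\Sigma^\times$, then $\beta((T_\sigma-I)g)=I_\xi$, where $\delta_\xi=(T_\sigma-I)\ve$.
\end{lem}

\begin{proof}
Clearly $D\beta(g)=0$. If $\e=\sum_{j\leq n}c_j\frac{\log^jt}{j!}+O(t\log^nt)$, then $\beta(g)$ has polar part $\sum(-1)^jc_js^{-j-1}$. Since $P_0=D^r$, the map $\ve\mapsto(c_j)$ is bijective. Also $\beta(t^{-s}a)=-a$ for $a\in R_m$. So $\beta$ is bijective.

Write $g=t^{-s}\int_0^t\e x^s\frac{dx}{x}-t^{-s}\beta(g)$. Continuation about $0$ replaces $\e$ by $T_0\e$ in the first term, and multiplies the second by $e^{-2\pi\ay s}$. Near $\sigma$, the function $g$ differs from $t^{-s}\int_\sigma^t\e x^s\frac{dx}{x}$ by a single-valued function. Hence $(T_\sigma-I)g=t^{-s}\int_\sigma^t\langle\delta_\xi,\mu\rangle x^s\frac{dx}{x}$, and $\beta$ of this is $I_\xi$.
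\end{proof}

In particular $T_0$ has a single Jordan block on $\BS_m$ and on $\VV_m$. Call a $\KK$-form of $\BS_{m,p}$ \emph{compatible} if it maps onto $\MM^\vee_{\KK,p}$. The next lemma is the existence and uniqueness statement of \cite[\S5]{BV} and \cite[Thm.~9.2]{Ke}, written in the coordinate $\beta$.

\begin{lem}\label{Lform}
Exactly one compatible $\KK$-form is stable under $T_0$ and $T_c$. It is the image $B_\KK$ of $\Lambda_\KK I_c$.
\end{lem}

\begin{proof}
Since $N_0^n\delta\neq0$, the pole of $I_c$ at $0$ has order exactly $r$. So $B_\KK=\KK[N_0]I_c$ is a $\KK$-form, and it maps onto $\KK[N_0]\delta=\MM^\vee_{\KK,p}$. It is stable under $T_c$ by Lemma \ref{Lcoord}. Any other such form contains a lift $g$ of $\ve_0$. It therefore contains $(T_c-I)g=I_c$, and so all of $B_\KK$.
\end{proof}

The annihilator of $\V_j\subseteq\V_m$ corresponds to $s^j\CC[[s]]$, so the weight filtration is defined over $\QQ$. Thus $B_\QQ$ makes $\V_m$ a $\QQ$-VMHS near the path from $0$ to $c$. Dualizing an operator with its order filtration gives the adjoint operator with its order filtration. So, by uniqueness, this VMHS is $\E_m^\vee(-n)$, with $\E_m$ as in \cite[Thm.~9.2]{Ke}. When $c$ is not closest to $0$, we take this as the definition of $\E_m$.

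\begin{defn}
The \emph{$\KK$-depth} $\dep_\KK(\M)$ is the supremum of the $m\geq0$ for which $B_\KK\subset\BS_{m,p}$ is stable under $\pi_1(U)$. We write $\dep=\dep_\QQ$.
\end{defn}

Clearly $\dep\leq\dep_\RR$.

\begin{prop}\label{Pdepth}
The following are equivalent.
\begin{enumerate}
\item[(i)] $m\leq\dep_\KK(\M)$.
\item[(ii)] Some compatible $\KK$-form of $\BS_{m,p}$ is stable under $\pi_1(U)$.
\item[(iii)] $I_\xi/I_c\in\Lambda_\KK+s^{r+m}\CC[[s]]$ for every thimble $\xi$.
\end{enumerate}
\end{prop}

\begin{proof}
The group $\pi_1(U)$ is generated by the loop about $0$ and loops about the points of $\Sigma^\times$. By Lemma \ref{Lcoord}, $B_\KK$ is stable if and only if it contains every $I_\xi$. This is (iii), a condition which weakens as $m$ decreases. So (i) and (iii) are equivalent. Lemma \ref{Lform} shows that (ii) is equivalent to the stability of $B_\KK$.
\end{proof}

By (ii), the depth does not depend on $c$ or on the path, and it is unchanged by rescaling $t$.

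\section{Geometric realization}\label{Sreal}

We use the description of iterated integrals by relative cohomology, due to Beilinson (see \cite[\S3]{DG}). A related pair appears in \cite[Rem.~8.7]{Ke}. For $m=1$ the construction is the familiar passage from Hodge classes to normal functions \cite{GKS}, \cite[\S5]{Ke2}.

For $m\geq1$ let $\Y_m:=f^{-1}(U)\times U^{m-1}$. It carries the functions $y_1=f$ and the coordinates $y_2,\ldots,y_m$. For $t\in U$, consider the normal crossing divisor
$$Z_{m,t}:=\{(y_1-y_2)\cdots(y_{m-1}-y_m)(y_m-t)=0\}\subset\Y_m.$$
Compactly supported isotopies of $U$ lift to $f^{-1}(U)$, so these pairs are locally trivial in $t$. Let $\ch_m$ be the VMHS on $U$ with fibers $H^{n+m}(\Y_m,Z_{m,t})$ and local system $\HH_m$. Put $\ch_0:=R^nf_*\QQ|_U$.

For a local system $\HH$ on $U$, let $\sP\HH$ be the local system with fibers $H^1(U,\{t\};\HH)$. The other relative cohomology groups vanish, since $U$ is homotopy equivalent to a wedge of circles. So $\sP$ is exact, and the Leray spectral sequence of $y_m$ gives $\HH_m=\sP\HH_{m-1}$. In particular $\sP^m\MM\subseteq\HH_m$. The natural map $\partial\colon\HH_{m-1}\to\sP\HH_{m-1}$ is, up to sign, the coboundary from the face $y_m=t$. Hence it is a morphism of VMHS.

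Suppose that $\HH$ has no invariants. Then $\partial\colon\HH\to\sP\HH$ is injective. Moreover $(\sP\HH)_t$ is the space of $1$-cocycles $z$ of $\pi_1(U,t)$, and $\gamma z-z=\pm\partial(z(\gamma))$. So $\sP\HH$ has no invariants either. By induction, $\partial^m$ is injective on $\MM$, and $\sP^m\MM$ has no invariants.

\begin{prop}\label{Piota}
For every $m$ there is a horizontal injection $\iota\colon\V_m\to\sP^m\MM\otimes\co\subseteq\ch_m$ which extends $\partial^m$ on $\M$ and respects the Hodge and weight filtrations.
\end{prop}

\begin{proof}
A holomorphic section $v$ of $\HH\otimes\co$ defines a section $[v\frac{dy}{y}]$ of $\sP\HH\otimes\co$. Its periods are integrals over loops based at $t$. Differentiating at the endpoints gives $D[v\frac{dy}{y}]=\partial v$, with the appropriate sign for $\partial$. Put $\varpi_0=\mu$ and $\varpi_j=[\varpi_{j-1}\frac{dy}{y}]$. Then $\iota(e_j):=\partial^{m-j}\varpi_j$ defines a horizontal map. If its kernel were nonzero, it would contain the unique $T_0$-invariant line of $\VV_m$. That line lies in $\MM$, where $\iota$ is injective. So $\iota$ is injective.

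Up to sign, $\varpi_j$ is the class of the top-degree form
$$\mu\wedge\dlog\,y_1\wedge\cdots\wedge\dlog\,y_j$$
on $\Y_j$. By \eqref{growth}, $|f|^\eta\mu\wedge\dlog f$ is square-integrable on $\X$ for all small $\eta>0$. So $\mu\wedge\dlog f$ has at most logarithmic poles on a normal crossing model, and the displayed form is logarithmic too. Hence $\varpi_j\in\F^{n+j}\ch_j$. Finally, $H^{n+j}$ of a pair of varieties has weights $\leq2n+2j$. Since $\partial$ is a morphism of VMHS, $\iota$ respects both filtrations.
\end{proof}

So the filtered connection always embeds in a geometric one. The issue is the rational structure.

\begin{thm}\label{Treal}
For each $m\geq1$ the following are equivalent.
\begin{enumerate}
\item[(a)] $m\leq\dep(\M)$.
\item[(b)] The map $\iota$ identifies $\E_m^\vee(-n)$ with the restriction of a sub-$\QQ$-VMHS of $\ch_m$.
\item[(c)] The germ of $\E_m$ at some point is isomorphic to a germ of a $\QQ$-VMHS on a finite \'etale cover of a Zariski open subset of $U$.
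\end{enumerate}
Likewise, \textup{(c)} with real coefficients is equivalent to $m\leq\dep_\RR(\M)$.
\end{thm}

\begin{proof}
Assume (a). Then $B_\QQ$ defines a $\QQ$-local system $\VV_{m,\QQ}\supset\MM_\QQ$ on $U$. The restriction map
$$\Hom(\VV_{m,\QQ},\sP^m\MM_\QQ)\to\Hom(\MM_\QQ,\sP^m\MM_\QQ)$$
is injective, because $\VV_m/\MM$ is unipotent and $\sP^m\MM$ has no invariants. Now $\iota$ lies in the complexification of the source, and its image $\partial^m$ is rational. So $\iota$ is rational. By Proposition \ref{Piota} it is an injective morphism of VMHS. This gives (b), and (b) implies (c).

If $m\leq\dep_\RR(\M)$, then $\V_m$ itself is an $\RR$-VMHS on $U$. It remains to deduce $m\leq\dep_\KK(\M)$ from (c) with coefficients in $\KK$. After dualizing and twisting, we have a $\KK$-VMHS on a connected cover $U'$ with the same germ as $\V_m$. Identify the two stalks. Let $\rho'$ be the monodromy of this VMHS, and let $\rho$ be that of $\VV_m$ on $U'$.

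The two lines $\F^{n+m}$ define holomorphic maps from the universal cover of $U'$ to the projectivized stalk. They agree on an open set, hence everywhere. The resulting map is equivariant for both $\rho$ and $\rho'$. So for $\gamma\in\pi_1(U')$, every line in its image is an eigenline of $\rho(\gamma)^{-1}\rho'(\gamma)$, with constant eigenvalue by connectedness. These lines span the stalk, since $e_m$ is cyclic. Hence $\rho(\gamma)^{-1}\rho'(\gamma)$ is a scalar. On the top weight quotient, $\rho$ is trivial and $\rho'$ is defined over $\KK$, so this scalar lies in $\KK^\times$. Thus $\pi_1(U')$ preserves $B_\KK$, and the $\pi_1(U)$-orbit of $B_\KK$ is finite.

The intersection $B^0$ of $B_\KK$ with $t^{-s}R_m$ is stable under $\pi_1(U)$, which acts there through $e^{-2\pi\ay s}$. The compatible $\KK$-forms with intersection $B^0$ form an affine space under the $\KK$-vector space $\Hom_\KK(\MM^\vee_{\KK,p},t^{-s}R_m/B^0)$. The group $\pi_1(U)$ acts on this space by affine maps. It fixes the barycenter of our finite orbit, and Proposition \ref{Pdepth}(ii) applies.
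\end{proof}

\begin{rem}
The class of \eqref{ext} for $m=1$ is $\pm[\mu\frac{dt}{t}]$, and $\oint A\frac{dt}{t}=2\pi\ay$. So $\E_1$ is geometric if and only if $[\mu\frac{dt}{t}]\in2\pi\ay\,H^1(U,\MM_\QQ)$. For a tempered Laurent polynomial, the coordinate symbol supplies this rationality. That is the case treated in \cite[Thm.~9.7]{Ke}.
\end{rem}

\section{Infinite depth}\label{Srigid}

Let $S\subseteq\Sigma^\times$ be the set of points with nontrivial monodromy. Periods extend holomorphically across $\Sigma^\times\setminus S$, by \eqref{growth}.

\begin{thm}\label{Trigid}
The following are equivalent.
\begin{enumerate}
\item[(a)] Every $\E_m$ is geometric, that is, $\dep(\M)=\infty$.
\item[(b)] $\dep_\RR(\M)=\infty$.
\item[(c)] For some $w\geq1$ we have $L\in\CC[t^w,D]$ and $S=\{t\mid t^w=c^w\}$.
\end{enumerate}
\end{thm}

In case (c), the local system descends under $t\mapsto(t/c)^w$ to $\PP^1\setminus\{0,1,\infty\}$, with a pseudoreflection at $1$. It is therefore hypergeometric.

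\begin{proof}
(c)$\implies$(a). Near $0$, the periods are polynomials in $\log t$ whose coefficients are series in $t^w$. So rotation by $2\pi/w$ acts on them by the rational operator $e^{N_0/w}$. Let $\xi$ be a thimble along the straight segment from $0$ to $c$, with $\delta_\xi\neq0$. Its rotations are thimbles with Mellin transforms $e^{2\pi\ay js/w}I_\xi$. Their loops, together with the loop about $0$, generate the monodromy group, and each has $\rk(T-I)=1$. By Lemma \ref{Lcoord}, $\Lambda_\QQ I_\xi$ is stable under $\pi_1(U)$. By irreducibility it maps onto $\MM^\vee_{\QQ,p}$. So it is a compatible $\QQ$-form for every $m$, and Proposition \ref{Pdepth} gives (a).

That (a) implies (b) is clear.

(b)$\implies$(c). For each thimble, the meromorphic function $R_\xi:=I_\xi/I_c$ has its Taylor series in $\Lambda_\RR$. Hence
\begin{equation}\label{refl}
R_\xi(-\bar s)=\overline{R_\xi(s)}\qquad(s\in\CC).
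\end{equation}
Define $\tau_\xi\in\QQ$ by $N_0^n\delta_\xi=\tau_\xi N_0^n\delta$, and put $E:=\{\ell\geq1\mid a_\ell\neq0\}$. The coefficient of $\log^nt$ in $\langle\delta_\xi,\mu\rangle$ is a fixed nonzero multiple of $\tau_\xi A(t)$. So for $\ell\in E$, the function $I_c$ has a pole of order exactly $r$ at $s=-\ell$, while $I_\xi-\tau_\xi I_c$ has a pole of lower order. Thus $R_\xi(-\ell)=\tau_\xi$, and \eqref{refl} gives
\begin{equation}\label{key}
I_\xi(\ell)=\tau_\xi I_c(\ell)\qquad(\ell\in E).
\end{equation}
The set $E$ is infinite, because $A$ has monodromy. Its gaps are at most $d$, because $\ell^ra_\ell=-\sum_{j=1}^dP_j(\ell-j)a_{\ell-j}$.

For $\sigma\in S$, take a thimble with $\delta_\xi\neq0$ whose path stays in $|t|<|\sigma|$ and ends in a radial segment. Near $\sigma$, the nonzero period $\langle\delta_\xi,\mu\rangle$ is asymptotic to a nonzero multiple of $(1-t/\sigma)^{\alpha'-1}\log^j(1-t/\sigma)$, for some rational $\alpha'>0$ and integer $j\geq0$. Watson's lemma gives
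$$I_\xi(\ell)\sim C\,\sigma^\ell\,\ell^{-\alpha'}\log^j\ell\qquad(\ell\to\infty),\qquad C\neq0.$$
In particular $\tau_\xi\neq0$, by \eqref{key}. Compare such a thimble ending at $\sigma$ with such a thimble ending at $c$. By \eqref{key}, the ratio of their transforms is a nonzero constant on $E$. Put $\zeta=\sigma/c$. Taking absolute values shows that $|\zeta|=1$ and that the powers of $\ell$ and $\log\ell$ agree. Hence $\zeta^\ell$ tends to a limit $\lambda$ along $E$.

Some gap length occurs infinitely often in $E$, so $\zeta$ is a root of unity. Therefore $\zeta^\ell=\lambda$ for all large $\ell\in E$, and $A(\zeta t)-\lambda A(t)$ is a polynomial. The continuations of $A(t)$ and $A(\zeta t)$ span a quotient of a sum of two nontrivial irreducible representations. Such a quotient has no nonzero invariants, so the polynomial vanishes. Setting $t=0$ gives $\lambda=1$.

Let $w=\gcd E$. We have shown that $\sigma^w=c^w$ for all $\sigma\in S$. Since $A$ is a series in $t^w$ and $L$ is its normalized minimal operator, $L\in\CC[t^w,D]$. So $S$ is stable under the $w$-th roots of unity, and (c) follows.
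\end{proof}

\section{Extremal variations}\label{Slow}

Put $\chi:=\sum_{\sigma\in\Sigma^\times}\rk(T_\sigma-I)$. The Euler-Poincar\'e formula gives
\begin{equation}\label{EP}
\dim\IH^1(\PP^1,\MM)=\chi-1-b.
\end{equation}
We call $\M$ \emph{extremal} if this is zero.

Let $\BN_m:=\MM_\QQ\otimes t^{-s}\Lambda_\QQ/(s^m)$. Let $j$ be the inclusion of $U$ in $C:=\PP^1\setminus\{0\}$. The $\Lambda_\QQ$-module $J_m:=H^1(C,j_*\BN_m)$ consists of the classes in $H^1(U,\BN_m)$ which are locally trivial at each point of $\Sigma\setminus\{0\}$. As $H^0$ and $H^2$ vanish, Euler-Poincar\'e gives
\begin{equation}\label{dimJ}
\dim J_m=m\chi-\dim\BN_m^{T_\infty}=m\chi-\sum_{i=1}^b\min(m,k_i).
\end{equation}

Let $\omega\in H^1(U,\BN_m)\otimes\CC$ be the class of \eqref{ext}. By \eqref{growth}, the map $\e\mapsto t^{-s}\int_\sigma^t\e x^s\frac{dx}{x}$ splits \eqref{ext} near each $\sigma\in\Sigma\setminus\{0\}$, including $\infty$. So $\omega\in J_m\otimes\CC$.

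\begin{lem}\label{Lomega}
The space $\CC[s]\omega$ has dimension $m$. If it is defined over $\QQ$, then $m\leq\dep(\M)$.
\end{lem}

\begin{proof}
Multiplication by $s^{m-1}$ factors as $H^1(U,\BN_m)\to H^1(U,\BN_1)\to H^1(U,\BN_m)$. The second map is injective, since $\BN_{m-1}$ has no invariants. The first sends $\omega$ to the class of $\BS_1$, which is nonzero because $T_0$ has a single Jordan block on $\BS_1$. So $s^{m-1}\omega\neq0$.

If $\CC[s]\omega$ is defined over $\QQ$, then $u\omega$ is rational for some unit $u\in R_m$. The corresponding extension of $\QQ$-local systems has complexification isomorphic to $\BS_m$, by a map inducing the identity on $\MM^\vee$. Now apply Proposition \ref{Pdepth}(ii).
\end{proof}

\begin{thm}\label{Tlow}
If $\M$ is extremal, then $\E_m$ is geometric for all $m\leq k_1$, and for all $m$ if $b=0$.
\end{thm}

\begin{proof}
For these $m$, \eqref{EP} and \eqref{dimJ} give $\dim J_m=m(\chi-b)=m$. Hence $\CC[s]\omega=J_m\otimes\CC$, which is defined over $\QQ$.
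\end{proof}

One further step is controlled by a single period. It belongs to the type of relative cohomology group used in \cite{GKS} to study Ap\'ery limits.

\begin{prop}\label{Pnext}
Suppose that $\chi=2$ and $b=1$. Choose a path from some $\sigma\in\Sigma^\times$ to $\infty$, and a rational class $\delta'\in\mathrm{im}(T_\sigma-I)$ which does not lie in $\mathrm{im}(T_\infty-I)$. If
$$\int_\sigma^\infty\langle\delta',\mu\rangle\frac{dt}{t}\in2\pi\ay\,\QQ,$$
then $\dep(\M)\geq k+1$.
\end{prop}

\begin{proof}
Put $J_m':=H^1(C,\{\infty\};j_*\BN_m)$, so that
$$0\to\BN_m^{T_\infty}\to J'_m\to J_m\to0.$$
The sequences $0\to\BN_{m-i}\to\BN_m\to\BN_i\to0$ split near each point of $\Sigma^\times$, and the relative $H^0$ and $H^2$ vanish. So $J'_m$ is free over $\Lambda_\QQ/(s^m)$, and $J'_m/sJ'_m=J'_1$ has dimension $\chi=2$.

Take $m=k+1$. The submodule $\BN_m^{T_\infty}$ is killed by $s^k$, so it lies in $sJ_m'$. Hence $J_m/sJ_m=J'_1$. By \eqref{dimJ}, $\dim J_m=m+1$, so $\dim sJ_m=m-1$ and $sJ_m\otimes\CC=s\CC[s]\omega$. Thus $\CC[s]\omega$ is the preimage of the line spanned by the image $\omega'\in J_1'\otimes\CC$ of $\omega$. Here $\omega'$ is the class of $\BS_1$ with its splitting $\int_\infty^t$ at $\infty$.

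The loop about $0$ with coefficient $\ve_0$, and the path with coefficient $\delta'$, define rational linear forms on $J_1'$. Up to sign, their values on $\omega'$ are $2\pi\ay$ and the given integral. The first form is nonzero and kills $\MM^{T_\infty}\subset J_1'$, while the second does not kill it. So they form a basis of the dual space, and $\omega'/2\pi\ay$ is rational. Now apply Lemma \ref{Lomega}.
\end{proof}

\section{Moments of the Hodge metric}\label{Sup}

Call $L$ \emph{ordinary} if $L=L^\dagger$ and $q_0$ has simple roots. In this case \cite[Prop.~7.1(vi)]{Ke} gives
\begin{equation}\label{yuk}
Q(\mu,D^n\mu)=\frac{\text{const}}{q_0}\qquad\text{and}\qquad q_1=\tfrac r2Dq_0.
\end{equation}
The second identity shows that the exponents at a root of $q_0$ are $0,1,\ldots,n-1$ and $\frac{n-1}{2}$. Regularity at $\infty$ gives $\deg q_0=d$.

Away from the roots of $q_0$, the class of $D^i\mu$ generates $\mathrm{Gr}_\F^{n-i}$. Let $h_i>0$ be its squared Hodge norm; thus $h_0$ is a constant multiple of $Q(\mu,\bar\mu)$. Write $\log t=x+\ay\theta$ and $\bar D=\bar t\,\partial/\partial\bar t$. We first show that large depth forces certain moments of $h_0$ to vanish. We then show by reflection that they do not.

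\begin{prop}\label{Pmom}
Let $L$ be ordinary of degree $d\geq2$, and suppose that $k<m\leq\dep_\RR(\M)$. Then
$$\lim_{R\to\infty}\int_{|t|<R}t\,h_0(t)\log^j|t|\;dx\,d\theta=0\qquad(0\leq j<m-k).$$
\end{prop}

\begin{proof}
\emph{Step 1: a single-valued primitive.} For $g=\sum g_js^j$ put $g^*=\sum\bar g_j(-s)^j$. The form $B_\RR$ defines an antilinear involution $\natural$ of the local system $\BS_m$, covering complex conjugation on $\MM^\vee$. Put $u=(2\pi\ay s)^rI_c$, a unit, and $v=u^*/u$. On $t^{-s}R_m$ the real structure is $t^{-s}u\Lambda_\RR$, so $(t^{-s}a)^\natural=t^{-s}a^*/v$. Hence $|t|^{-2s}g^*-vg^\natural$ vanishes on $t^{-s}R_m$. It therefore depends only on the image $\ve$ of $g$, and it does so antilinearly. The formula
$$\langle\bar\ve,\eta\rangle:=|t|^{-2s}g^*-vg^\natural$$
thus defines a smooth section $\eta$ of $\M\otimes R_m$ on all of $U$. Since $(\bar D-s)g^*=\langle\bar\ve,\bar\mu\rangle$ and $g^\natural$ is holomorphic, we get $\bar D\eta=|t|^{-2s}\bar\mu$.

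\emph{Step 2: Stokes.} The periods of $\eta$ are bounded near $\Sigma^\times$ and have logarithmic growth at $0$. By \eqref{growth}, small circles about these points contribute nothing in the limit, and
\begin{equation}\label{stokes}
2\int_{|t|<R}t\,Q(\mu,\bar\mu)\,|t|^{-2s}dx\,d\theta=\int_{|t|=R}t\,Q(\mu,\eta)\,d\theta .
\end{equation}
It suffices to show that the right side tends to $0$ modulo $s^{m-k}$.

\emph{Step 3: the boundary term.} Let $\mathcal N$ be the span of $\mu,\ldots,D^n\mu$ over the convergent power series in $1/t$. It is stable under $D$. The eigenvalues of $D$ on $t^{-l}\mathcal N/t^{-l-1}\mathcal N$ are $-\lambda-l$, where $\lambda$ runs over the exponents of $L$ at $\infty$. These exponents are positive by \eqref{growth}. As the singularity is regular, $D$ is bijective on $\mathcal N$. Put $\nu:=(D+s)^{-1}\mu\in\mathcal N\otimes R_m$.

The map $\ve\mapsto g_\ve:=\langle\ve,\nu\rangle$ splits \eqref{ext} near $\infty$. So $\ve\mapsto g_{\bar\ve}^\natural-g_\ve$ is a morphism of local systems $\MM^\vee\to t^{-s}R_m$ there. It factors through the unipotent part of $\MM^\vee$, on which $(T_\infty-I)^k=0$. Its image is therefore killed by $s^k$, hence divisible by $s^{m-k}$. This gives
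$$\eta\equiv|t|^{-2s}\nu^*-v\nu\pmod{s^{m-k}}.$$

By transversality $Q(\mu,D^i\mu)=0$ for $i<n$. So \eqref{yuk} gives $Q(\mu,\nu)=O(t^{-d})$, and this term contributes $O(R^{1-d})$ to \eqref{stokes}.

Each coefficient of $Q(\mu,\nu^*)$ is a convergent series of terms $t^{-\lambda}\bar t^{-\lambda'}p_{\lambda\lambda'}(\log t,\log\bar t)$. Here $\lambda,\lambda'>0$, and the polynomials $p_{\lambda\lambda'}$ have bounded degree. Since $Q(\mu,\nu^*)$ is single-valued, $\lambda-\lambda'$ is an integer and $p_{\lambda\lambda'}$ is a polynomial in $\log|t|$. After multiplying by $t$ and integrating in $\theta$, only the terms with $\lambda=\lambda'+1$ survive. These are $R^{-2\lambda'}$ times powers of $\log R$, and their sum tends to $0$.
\end{proof}

We need two standard facts about the $h_i$. The curvature formula for Hodge bundles \cite[\S7]{Sc} takes the form of the Toda equations
\begin{equation}\label{toda}
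D\bar D\log h_i=\frac{h_i}{h_{i-1}}-\frac{h_{i+1}}{h_i}\qquad(0\leq i\leq n),
\end{equation}
where terms involving $h_{-1}$ or $h_{n+1}$ are omitted. Next, let $z$ be a local coordinate at a point where $L$ has exponents $\rho_0\leq\cdots\leq\rho_n$. Then
\begin{equation}\label{asym}
\log h_i=2(\rho_i-i)\log|z|+O(\log|\log|z||)
\end{equation}
at points of $\CC^\times$, and the same holds at $0$ and $\infty$ with $\rho_i$ in place of $\rho_i-i$.

To see this, recall that on sectors the Hodge norm agrees with the norm in a flat frame up to powers of $|\log|z||$ \cite[\S6]{Sc}. So $h_0\cdots h_i=\|\mu\wedge\cdots\wedge D^i\mu\|^2$ is comparable, up to such powers, to the largest squared Wronskian of $i+1$ members of a Frobenius basis. With respect to $z\frac{d}{dz}$, the lowest order of such a Wronskian is $\rho_0+\cdots+\rho_i$. At points of $\CC^\times$, passing to $D$ lowers this order by $0+1+\cdots+i$.

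The following comparison combines the reflection method with a maximum principle for Toda systems; for the latter, compare Dai and Li \cite{DL}. Write $\check t:=-\bar t$.

\begin{lem}\label{Lcomp}
Let $L$ be ordinary, and let $O\subset\CC^\times$ be an open set disjoint from its reflection $\check O$. Suppose that
\begin{enumerate}
\item[(i)] each root of $q_0$ lies in $O$ or on the imaginary axis, and at least one lies in $O$;
\item[(ii)] $h_i(t)=h_i(\check t)$ for all $i$, at all but finitely many points of $\partial O$.
\end{enumerate}
Then $h_0(t)\geq h_0(\check t)$ on $O$, with strict inequality on a nonempty open subset.
\end{lem}

\begin{proof}
Put $\phi_i(t)=\log h_i(\check t)-\log h_i(t)$ and $\phi=\max_i\phi_i$. Away from a finite set, \eqref{toda} gives
\begin{equation}\label{diff}
D\bar D\phi_i=\frac{h_i}{h_{i-1}}\left(e^{\phi_i-\phi_{i-1}}-1\right)-\frac{h_{i+1}}{h_i}\left(e^{\phi_{i+1}-\phi_i}-1\right).
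\end{equation}
At a point where $\phi=\phi_i$, the right side is $\geq0$. So at each point, $\phi$ is touched from below by a smooth function whose Laplacian there is nonnegative. Hence $\phi$ is subharmonic.

Consider one of the finitely many exceptional points of $\overline O$. If it is $0$, $\infty$, or a point of the imaginary axis, then the main terms in \eqref{asym} cancel in $\phi_i$. Otherwise its reflection is not a root of $q_0$, by (i). At the point itself we have $\rho_i\leq i$ for all $i$. So in every case $\phi\leq O(\log|\log|z||)$.

Take a small closed disk in $\check O$, and let $G$ be the sum of the Green's functions of its complement in $\PP^1$ with poles at the exceptional points. By (ii) and the maximum principle, $\phi\leq\kappa G$ on $O$ for every $\kappa>0$. Hence $\phi\leq0$.

If $\phi_0$ vanished identically on $O$, then \eqref{diff} would give $\phi_1=\cdots=\phi_n=0$ in turn. But $\rho_n<n$ at a root of $q_0$ in $O$, so $\phi_n\to-\infty$ there.
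\end{proof}

\begin{thm}\label{Tup}
Let $L$ be ordinary of degree $d\geq2$. Suppose that the roots of $q_0$ lie in a closed half-plane bounded by a line through $0$, and do not all lie on that line. Then
$$\dep(\M)\leq\dep_\RR(\M)\leq k\leq n+1.$$
If moreover $\M$ is extremal and $k_1=k$, then $\E_m$ is geometric if and only if $m\leq k$.
\end{thm}

\begin{proof}
Rotate $t$ so that the half-plane is $\re t\geq0$, and apply Lemma \ref{Lcomp} with $O=\{\re t>0\}$. Then
$$\re\int_{|t|<R}t\,h_0\,dx\,d\theta=\int_{O\cap\{|t|<R\}}\re(t)\left(h_0(t)-h_0(\check t)\right)dx\,d\theta$$
is nondecreasing in $R$ and eventually positive. By Proposition \ref{Pmom}, $\dep_\RR(\M)\leq k$. The last assertion follows from Theorems \ref{Treal} and \ref{Tlow}.
\end{proof}

\section{Degree two, and examples}\label{Stwo}

\begin{thm}\label{Ttwo}
Let $L=D^r+tP_1(D)+t^2P_2(D)$ be ordinary, and let $\sigma_1,\sigma_2$ be the roots of $q_0$. Then $k$ is the multiplicity of $-1$ as a root of $P_2$, and $\dep(\M)\geq k$. Moreover:
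\begin{enumerate}
\item[(i)] If $\sigma_2/\sigma_1$ is not a negative real number, then $\dep(\M)=k$.
\item[(ii)] If $k=r$ and $\sigma_2\neq-\sigma_1$, then $\dep(\M)\leq\dep_\RR(\M)\leq r+1$.
\end{enumerate}
\end{thm}

\begin{proof}
Self-adjointness says that $P_j(-X-j)=(-1)^rP_j(X)$. The exponents $\lambda$ at $\infty$ are the roots of $P_2(-\lambda)$. They are positive and symmetric under $\lambda\mapsto2-\lambda$, so the only possible integral exponent is $1$. Since $\rk(T_\sigma-I)\leq\mathrm{ord}_\sigma q_0$, we have $\chi\leq2$. By \eqref{EP}, $b\leq1$, and $\M$ is extremal if $b=1$. This identifies $k$, and Theorem \ref{Tlow} gives the lower bound. Part (i) follows from Theorem \ref{Tup}.

For (ii), Theorem \ref{Tup} lets us assume that $\sigma_2/\sigma_1<0$. After rotating and relabeling, $0<\sigma_1<-\sigma_2$. Put $\varrho=-\sigma_1\sigma_2$, so that $P_2=-\varrho^{-1}(D+1)^r$. Let $(\tau g)(t)=t^{-1}g(-\varrho/t)$. Evaluating on $t^a$ shows that
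$$L\tau=(-1)^{r+1}\varrho^{-1}t^2\,\tau L.$$
So the pullback of the connection $\M$ under $t\mapsto-\varrho/t$ is isomorphic to $\M$, with $\mu$ corresponding to $t\mu$. This isomorphism preserves the Hodge flag, which is generated by the derivatives of $\mu$. By irreducibility it preserves the flat Hermitian form up to a scalar. Hence $h_i(-\varrho/t)=C|t|^2h_i(t)$, with $C>0$ independent of $i$. Applying this twice gives $C=1/\varrho$.

On the circle $|t|^2=\varrho$ we have $-\varrho/t=\check t$, so $h_i(\check t)=h_i(t)$ there. Lemma \ref{Lcomp} therefore applies to
$$O=\{t\mid\re(t)\,(\varrho-|t|^2)>0\},$$
which contains $\sigma_1$ and $\sigma_2$. The function $\re(t)\log(\varrho/|t|^2)$ is positive on $O$ and changes sign under reflection. So its integral against $h_0$ over $|t|<R$ is nondecreasing in $R$ and eventually positive. By Proposition \ref{Pmom} with $j=0,1$, we cannot have $\dep_\RR(\M)\geq r+2$.
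\end{proof}

\begin{example}[Ap\'ery, $\zeta(3)$]
The operator
$$L=D^3-t(34D^3+51D^2+27D+5)+t^2(D+1)^3$$
of \cite[Ex.~9.8]{Ke} has singular points $17\pm12\sqrt2>0$ and $k=3$. So $\E_m$ is geometric if and only if $m\leq3$. For $m\geq4$, it is not even the germ of a real VMHS on a finite cover of a Zariski open set.
\end{example}

\begin{example}[Ap\'ery, $\zeta(2)$]\label{Esmall}
Take $\vf=(1-x_1^{-1})(1-x_2^{-1})(1-x_1-x_2)$ and $f=1/\vf$, with
$$L=D^2-t(11D^2+11D+3)-t^2(D+1)^2.$$
The singular points are $c=\frac{-11+5\sqrt5}{2}$ and $c'=-1/c$, and $k=r=2$. Theorem \ref{Ttwo}(ii) gives $\dep(\M)\leq3$.

For the opposite inequality we use the birational map $(x_1,x_2)\mapsto(\frac{x_1}{x_1-1},\frac{1-x_2}{1-x_1-x_2})$ of \cite[Ex.~10.12(a)]{Ke}. It pulls $\vf$ back to $-1/\vf$, and $\frac{dx_1dx_2}{x_1x_2}$ back to $\vf^{-1}\frac{dx_1dx_2}{x_1x_2}$. So it identifies the fibers over $t$ and $-1/t$, taking $\mu$ to $\pm t\mu$. It carries $\delta$ to a rational class $\delta'$ at $c'$ as in Proposition \ref{Pnext}, with
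$$\int_{c'}^{-\infty}\langle\delta',\mu\rangle\frac{dt}{t}=\pm I_c(1).$$
By \cite[Rem.~7.5, Thm.~8.2]{Ke}, $2\pi\ay s^2I_c(s)$ is a rational multiple of the kappa series $\kappa(s)$. By \cite[Ex.~10.12(a)]{Ke}, $\kappa(1)=\zeta(2)/5$. Hence $I_c(1)\in2\pi\ay\QQ$, and $\dep(\M)=3$. So the bound in Theorem \ref{Ttwo}(ii) is attained.
\end{example}

\begin{example}[Bananas]
Consider $\vf=(1+\sum_{i=1}^{r}x_i)(1+\sum_{i=1}^rx_i^{-1})$, as in \cite[Ex.~9.10]{Ke}. For $r=2,3,4$ the operators are \cite{Ve}
\begin{gather*}
D^2-t(10D^2+10D+3)+9t^2(D+1)^2,\\
D^3-2t(2D+1)(5D^2+5D+2)+64t^2(D+1)^3,\\
D^4-t(35D^4+70D^3+63D^2+28D+5)\\
\qquad{}+t^2(D+1)^2(259D^2+518D+285)-225t^3(D+1)^2(D+2)^2.
\end{gather*}
All are ordinary with positive singular points. By Theorem \ref{Ttwo}, the first two have depths $2$ and $3$. In the third, $P_3(-1)=P_3(-2)=P_2(-1)=0$, so there are two independent series solutions in $1/t$. Thus $T_\infty$ is unipotent with two blocks, and these have sizes $2,2$ because $T_\infty$ is symplectic. Since $\chi\leq3$, the variation is extremal by \eqref{EP}. Its depth is $2$, by Theorem \ref{Tup}.
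\end{example}

\begin{example}[Depths $1$ and $0$]
The tempered polynomial $\sum_{i=1}^3(x_i+x_i^{-1})$, with $t^2$ as the new coordinate, gives
$$D^3-2t(2D+1)(10D^2+10D+3)+36t^2(2D+1)(D+1)(2D+3).$$
The singular points are $\frac1{36},\frac14$, and $k=1$, so the depth is $1$. Thus temperedness alone gives nothing beyond $\E_1$. The non-tempered polynomial $(1+x_1+3x_2+x_2^2)^2/(x_1x_2)$ gives
$$D^2-6t(2D+1)^2+20t^2(2D+1)(2D+3).$$
The singular points are $\frac1{20},\frac14$, and $k=0$. Here even $\E_1$ is not geometric.
\end{example}

\begin{rem}
The depth appears to be visible in numerical data. Roy and Vlasenko \cite{RV} computed Frobenius constants for Beauville's families. In their cases \textbf{C}, \textbf{E} and \textbf{F}, they could not express $\kappa_4$ through zeta values. These are exactly the cases in their table with $\sigma_2/\sigma_1>0$. By Theorem \ref{Ttwo} they have depth $2$, so $\kappa_4$ is the first constant attached to a non-geometric extension. We draw no conclusion about the numbers themselves.
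\end{rem}

\begin{rem}\label{Ropen}
Every finite depth computed above is $k$ or $k+1$. We do not know whether $\dep(\M)\leq k+1$ whenever the depth is finite. If so, $n+2$ would be a universal bound for non-hypergeometric operators, and Example \ref{Esmall} would attain it. For ordinary operators, Proposition \ref{Pmom} reduces this to showing that two explicit moments of $h_0$ cannot both vanish.
\end{rem}

\end{document}
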